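\documentclass{amsart}
\usepackage[square,numbers]{natbib}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Conditional 0-1 laws]{Conditional 0-1 laws for limits of $\sigma$-fields and for families of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sub-$\sigma$-field $\A$ obeys the conditional 0-1 law if almost all conditional distributions given $\A$ are 0-1 on $\A$. We correct a limit theorem of Berti and Rigo on this law and prove it without convergence of the conditional expectations. We then characterize the law. For a tight probability on a separable metric space, it holds if and only if $\A$ is contained in, and equal up to null sets to, the $\sigma$-field of events that are trivial under every member of a $\sigma$-compact set of probabilities. Hence the invariant $\sigma$-field of a Feller kernel on a $\sigma$-compact space obeys the law under every probability. The same statement for Polish spaces, or for analytic sets of probabilities, is equivalent to Lebesgue measurability of all $\Sig$ sets, and so is independent of ZFC.
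\end{abstract}
\maketitle

\section{Introduction}
Fix a probability space $(\Omega,\B,P)$ and a sub-$\sigma$-field $\A\subset\B$, and write $\PP$ for the collection of probabilities on $\B$. Two assumptions are in force in the whole paper: {\it $\B$ is countably generated, and there is a regular conditional distribution (r.c.d.) $\mu$ for $P$ given $\A$}. Thus $\mu$ maps $\Omega$ into $\PP$, and $\mu(\cdot)(B)$ is an $\A$-measurable version of $E(I_B\mid\A)$ for every $B\in\B$.

\vspace{0.1cm}

Our subject is the {\it conditional 0-1 law}: for some $A_0\in\A$ with $P(A_0)=1$,
\begin{equation}\label{law}
\mu(\omega)\text{ takes only the values 0 and 1 on }\A,\text{ for every }\omega\in A_0.
\end{equation}
We give a limit theorem for \eqref{law} and a necessary and sufficient condition for it. We also determine how far the law extends, for arbitrary $P$, among the invariant $\sigma$-fields of Markov kernels.

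\section{Motivations}
For a sub-$\sigma$-field $\G$, let $\overline{\G}$ be the $\sigma$-field generated by $\G$ and the $P$-null sets of $\B$.

Condition \eqref{law} says that $P=\int\mu(\omega)P(d\omega)$ is a decomposition into $\A$-ergodic components. It holds if $\A$ is countably generated, since then $\mu(\omega)=\delta_\omega$ on $\A$ for almost all $\omega$. For tail and symmetric $\sigma$-fields this last identity can fail \cite{BD}, but Berti and Rigo \cite{BR07,BR08} showed that \eqref{law} survives.

The main result of \cite{BR08} is a limit theorem. (We refer to Theorem 8 of the arXiv version, which we have not compared with the journal version.) Let $\A_1,\A_2,\ldots$ be sub-$\sigma$-fields, each admitting a r.c.d. and obeying the law. Let $\A_*$ be generated by the sets which belong to all but finitely many $\A_n$, and $\A^*$ by those which belong to infinitely many. The theorem asserts \eqref{law} in two cases. In the first, $\A\subset\A_*$ and
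\begin{equation}\label{conv}
E(I_B\mid\A_n)\longrightarrow E(I_B\mid\A)\quad\text{for all }B\in\B
\end{equation}
in probability. In the second, $\A\subset\A^*$ and \eqref{conv} holds almost surely.

Step (i) of its proof uses the identity $E\{E(I_B\mid\A_n)\mid\A\}=E(I_B\mid\A)$ for all $B$, which amounts to
\begin{equation}\label{nest}
\A\subset\overline{\A_n}\quad\text{for all }n.
\end{equation}
This is automatic for decreasing sequences, so the application to the symmetric $\sigma$-field is unaffected. In general, however, \eqref{nest} has to be added to the hypotheses.

\begin{ex}\label{incr} {\bf (Failure for an increasing sequence)}
Let $\epsilon,Y_1,Y_2,\ldots$ be the coordinates of a fair coin-tossing space. Put $X_k=Y_k+\epsilon$ mod 2, and let $\mathcal{T}$ be the tail $\sigma$-field of $(X_k)$. The $X_k$ are i.i.d., so $P$ is 0-1 on $\mathcal{T}$. Define
\[
\A_n=\sigma(\mathcal{T},Y_1,\ldots,Y_n),\qquad\A=\sigma\Bigl(\bigcup_n\A_n\Bigr)=\A_*=\A^*.
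\]
Conditioning on the values of $Y_1,\ldots,Y_n$ gives a r.c.d. given $\A_n$. It is absolutely continuous with respect to $P$, hence 0-1 on $\mathcal{T}$ and on $\A_n$. Also, \eqref{conv} holds almost surely, by martingale convergence. A r.c.d. given $\A$ is obtained by fixing the value $y$ of the whole sequence $(Y_k)$ and leaving $\epsilon$ uniform. For every $y$, it assigns probability $1/2$ to the event $\{X_k=y_k\text{ for all large }k\}\in\mathcal{T}$. So \eqref{law} fails.

The array $X_{m,1}=X_m$, $X_{m,j+1}=Y_j$ shows in the same way that Example 9 of \cite{BR08}, on increasing unions of tail $\sigma$-fields, needs a further hypothesis. The cause is the familiar fact that intersections and suprema of $\sigma$-fields do not commute \cite{W}.
\end{ex}

Even under \eqref{nest}, the cases of $\A_*$ and $\A^*$ require different assumptions.

\begin{ex}\label{type} {\bf (Convergence in probability is not enough for $\A^*$)}
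Let $P$ be uniform on $[0,1]\times\{0,1\}$. Let $\G$ be generated by the first coordinate, and $\A$ by $\G$ and the singletons. Then $\mu(x,i)$ is uniform on $\{x\}\times\{0,1\}$. Hence $\G$ obeys the law and $\A$ does not, although $\overline{\A}=\overline{\G}$. List the closed dyadic intervals as $U_1,U_2,\ldots$, and let $\A_n$ be generated by $\G$ and $U_n\times\{0\}$. Each $\A_n$ is countably generated, $\A\subset\A^*$, \eqref{nest} holds, and \eqref{conv} holds in probability.
\end{ex}

Condition \eqref{law} was also studied by Shimomura \cite{S} and by Raugi \cite{R}. On standard spaces, Raugi obtained it for intersections of $\sigma$-fields which obey it, assuming that the operation $\G\mapsto\overline{\G}$ commutes with their finite intersections. Equivalent forms of \eqref{law}, in terms of the r.c.d.'s of the measures $\mu(\omega)$ themselves, are in \cite{BR07} and \cite{N}.

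Among results valid for every $P$, the strongest we know is the ergodic decomposition theorem of Kechris, of which Louveau and Mokobodzki \cite{LM} gave an elementary proof. It yields \eqref{law} when $\Omega$ is Polish and $\A$ is the $\sigma$-field $\A_E$ of Borel sets invariant under an analytic equivalence relation $E$. This does not cover the invariant $\sigma$-field of a Markov kernel $K:\Omega\rightarrow\PP$,
\[
\A_K=\{B\in\B:K(x)(B)=I_B(x)\text{ for all }x\in\Omega\}.
\]
Both are instances of one construction. For $M\subset\PP$, define the $\sigma$-field
\[
\A_M=\{B\in\B:Q(B)\in\{0,1\}\text{ for all }Q\in M\}.
\]
One gets $\A_E$ from the measures $(\delta_x+\delta_y)/2$ with $xEy$, and $\A_K$ from the measures $(\delta_x+K(x))/2$.

Three theorems are proved below. Theorem \ref{limit} contains both cases of the corrected theorem of \cite{BR08}, as well as Raugi's result for sequences, and it assumes no convergence. Theorem \ref{main} proves \eqref{law} for $\A_M$, for every $P$, when $M$ is $\sigma$-compact, and shows that every instance of the law with $P$ tight arises in this way. Theorem \ref{sharp} extends Kechris's theorem to all analytic $M$ under a set-theoretic hypothesis, and shows that this hypothesis is necessary, already for Feller kernels. Theorems \ref{limit} and \ref{main} and the equivalence in Theorem \ref{sharp} are proved in ZFC.

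\section{Results}
Let $\NN=\{1,2,\ldots\}$ and let $\B_0$ be a countable field generating $\B$. We write $Q(f)=\int f\,dQ$ and
\[
Z_B=I_B-\mu(\cdot)(B).
\]
Three elementary facts will be used freely.
\begin{itemize}
\item If $Q(B\cap H)=Q(B)Q(H)$ for all $B\in\B_0$, the same holds for $B=H$, and so $Q(H)\in\{0,1\}$.
\item If $\mu(\cdot)(B)\in\{0,1\}$ a.s., then $B\in\overline{\A}$.
\item If $f$ is $\A$-measurable, with values in a separable metric space, then for almost all $\omega$ one has $f=f(\omega)$ $\mu(\omega)$-a.s.
\end{itemize}

We begin with limits. Let $\J$ be a nonempty Borel subset of $2^{\NN}$, whose members are nonempty subsets of $\NN$. Given sub-$\sigma$-fields $\A_n$, put
\[
\A^{\J}=\sigma\Bigl(\bigcup_{J\in\J}\,\bigcap_{n\in J}\A_n\Bigr).
\]
Convergence will be replaced by the following condition.
\begin{gather}\label{H}
\text{If }B\in\B,\ J:\Omega\rightarrow\J\text{ is }\A\text{-measurable, and}\\
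B\cap\{\omega:n\in J(\omega)\}\in\overline{\A_n}\text{ for all }n,\text{ then }B\in\overline{\A}.\notag
\end{gather}

\begin{thm}\label{limit}
For each $n$, let $\nu_n$ be a r.c.d. for $P$ given $\A_n$ such that $\nu_n(x)$ is 0-1 on $\A_n$ for almost all $x$. Under \eqref{nest} and \eqref{H}, there is $A_0\in\A$ with $P(A_0)=1$ such that $\mu(\omega)$ is 0-1 on $\A^{\J}$ for all $\omega\in A_0$. In particular, \eqref{law} holds if $\A\subset\A^{\J}$.
\end{thm}
\begin{proof}
For $C\in\B_0$, let $u_{n,C}=I_C-\nu_n(\cdot)(C)$. For $B\in\B_0$ and $J\in\J$, define
\[
d_B(\omega,J)=\inf_u\,\mu(\omega)\bigl(\abs{I_B-\mu(\omega)(B)-u}\bigr),
\]
where $u$ ranges over the finite rational linear combinations of the $u_{n,C}$ with $n\in J$ and $C\in\B_0$. As a countable infimum, $d_B$ is measurable for the product of $\A$ and the Borel $\sigma$-field of $\J$. We proceed in three steps.

\vspace{0.15cm}

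{\bf (i)} There is $A_1\in\A$ with $P(A_1)=1$ such that
\begin{equation}\label{orth}
\mu(\omega)(I_H\,u_{n,C})=0\quad\text{for all }\omega\in A_1,\ n\in\NN,\ C\in\B_0\text{ and }H\in\A_n.
\end{equation}
Since $E(u_{n,C}\mid\A_n)=0$, there is $C_n\in\B$ with $P(C_n)=1$ such that, for $x\in C_n$, the measure $\nu_n(x)$ is 0-1 on $\A_n$ and $\nu_n(x)(u_{n,C})=0$ for all $C\in\B_0$. For such $x$ and any $H\in\A_n$,
\[
\nu_n(x)(I_H\,u_{n,C})=\nu_n(x)(H)\,\nu_n(x)(u_{n,C})=0.
\]
Let $A_1$ be the set of $\omega$ such that, for all $n$, $\mu(\omega)(C_n)=1$ and the measures $\mu(\omega)$ and $\int\nu_n(x)\mu(\omega)(dx)$ agree on $\B_0$, hence on $\B$. Then $A_1\in\A$, and $P(A_1)=1$ by \eqref{nest}. Integrating the last display with respect to $\mu(\omega)$ gives \eqref{orth}.

\vspace{0.15cm}

{\bf (ii)} If $J:\Omega\rightarrow\J$ is $\A$-measurable and $B\in\B_0$, then $d_B(\omega,J(\omega))=0$ a.s.

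Put $G_n=\{\omega:n\in J(\omega)\}$, and let $L$ be the closed linear span in $L^2(P)$ of the functions $I_{G_n}u_{n,C}$. If $g$ is orthogonal to $L$, then
\[
E\bigl\{I_C\bigl[gI_{G_n}-E(gI_{G_n}\mid\A_n)\bigr]\bigr\}=E(gI_{G_n}u_{n,C})=0\quad\text{for all }C\in\B_0.
\]
So $gI_{G_n}$ is $\overline{\A_n}$-measurable. By \eqref{nest}, $G_n\in\overline{\A_n}$, and thus $\{g>t\}\cap G_n\in\overline{\A_n}$ for all $n$ and $t$. By \eqref{H}, $g$ is $\overline{\A}$-measurable, whence $E(gZ_B)=0$. This proves $Z_B\in L$.

Let $v$ be a finite rational linear combination of the $I_{G_n}u_{n,C}$. For almost all $\omega$, the functions $J$ and $\mu(\cdot)(B)$ are $\mu(\omega)$-a.s. equal to their values at $\omega$, so that $d_B(\omega,J(\omega))\leq\mu(\omega)(\abs{Z_B-v})$. Therefore
\[
\int d_B(\omega,J(\omega))P(d\omega)\leq\inf_vE\abs{Z_B-v}=0.
\]

\vspace{0.15cm}

{\bf (iii)} Fix $B\in\B_0$ and let $D=\{(\omega,J)\in\Omega\times\J:d_B(\omega,J)>0\}$. We use the measurable projection and selection theorems \cite[III.22--23]{CV}. They state that the projection of $D$ on $\Omega$ is measurable for the completion of $P|\A$, and that some $\A$-measurable $J:\Omega\rightarrow\J$ satisfies $(\omega,J(\omega))\in D$ for almost all $\omega$ in this projection. By (ii), the projection is null. Hence there is $A_0\in\A$, with $A_0\subset A_1$ and $P(A_0)=1$, such that $d_B(\omega,J)=0$ for all $\omega\in A_0$, $J\in\J$ and $B\in\B_0$.

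Take $\omega\in A_0$, $J\in\J$ and $H\in\bigcap_{n\in J}\A_n$. By \eqref{orth},
\[
\abs{\mu(\omega)(B\cap H)-\mu(\omega)(B)\mu(\omega)(H)}\leq d_B(\omega,J)=0\quad\text{for all }B\in\B_0.
\]
So $\mu(\omega)(H)\in\{0,1\}$. Such sets $H$ generate $\A^{\J}$.
\end{proof}

\begin{ex} {\bf (Three choices of $\J$)} Assume \eqref{nest}.

If $\J=\{\NN\}$, then $\A^{\J}=\bigcap_n\A_n$ and \eqref{H} reads $\bigcap_n\overline{\A_n}=\overline{\A}$. For $\A=\bigcap_n\A_n$, this equality holds if the sequence decreases (take the $\limsup$ of versions of a set). Consequently it also holds under Raugi's hypothesis.

If $\J$ consists of the sets $\{n,n+1,\ldots\}$, then $\A^{\J}=\A_*$. Splitting $B$ according to the value of $J$ shows that \eqref{H} is equivalent to
\[
\bigcap_{j\geq n}\overline{\A_j}=\overline{\A}\quad\text{for all }n.
\]
This clearly follows from convergence in probability in \eqref{conv}.

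If $\J$ consists of all infinite sets, then $\A^{\J}=\A^*$. For $B$ and $J$ as in \eqref{H}, one has $E(I_B\mid\A_n)=I_B$ a.s. on $\{n\in J\}$. Thus $I_B$ is a.s. a cluster point of $E(I_B\mid\A_n)$, and \eqref{H} follows from almost sure convergence in \eqref{conv}.

In all three cases, \eqref{H} is strictly weaker than convergence. Let $X_0,X_1,\ldots$ be i.i.d. standard normal, $\A_n=\sigma(X_0+X_n)$ and $\A=\{\emptyset,\Omega\}$. For $m\neq n$, the law of $(X_0+X_m,X_0+X_n)$ is equivalent to a product measure. So $\overline{\A_m}\cap\overline{\A_n}=\overline{\A}$ and \eqref{H} holds. But no subsequence of $E(X_0\mid\A_n)=(X_0+X_n)/2$ converges in probability.
\end{ex}

Theorem \ref{limit} also gives the exact hypothesis missing in Example \ref{incr}. The criterion is close to the one in \cite{W}.

\begin{ex} {\bf (Unions of tail $\sigma$-fields)}
Let $P$ be perfect, so that r.c.d.'s exist given any sub-$\sigma$-field. Let $\A_n=\bigcap_m\G_{n,m}$, with $\G_{n,m}$ countably generated and decreasing in $m$, and let $\A=\sigma(\bigcup_n\A_n)$. Then \eqref{law} holds if and only if
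\[
\bigcap_m\overline{\sigma(\G_{n,m}\cup\A)}=\overline{\A}\quad\text{for all }n.
\]
Indeed, fix $n$ and let $\mathcal{H}_m$ be generated by $\G_{n,m}$ and the functions $\mu(\cdot)(B)$. It is countably generated, and $\overline{\mathcal{H}_m}=\overline{\sigma(\G_{n,m}\cup\A)}$. Under the displayed equality, Theorem \ref{limit} applies to $(\mathcal{H}_m)$ with $\J=\{\NN\}$, and shows that almost every $\mu(\omega)$ is 0-1 on $\A_n$.

Conversely, assume \eqref{law} and take $B\in\bigcap_m\overline{\mathcal{H}_m}$. For almost all $\omega$ and all $m$, the set $B$ agrees $\mu(\omega)$-a.s. with a set of $\mathcal{H}_m$, hence with a set of $\G_{n,m}$. The $\limsup$ of the latter sets is in $\A_n$. So $\mu(\omega)(B)\in\{0,1\}$ a.s., and $B\in\overline{\A}$.
\end{ex}

\begin{ex} {\bf (The symmetric $\sigma$-field without perfectness)}
Let $(\Omega,\B)$ be a countable power of a countably generated space. Let $F_n$ be the group permuting the first $n$ coordinates, $\A_n$ its invariant $\sigma$-field, and $\A=\bigcap_n\A_n$. Take a density $p_n$ of $P$ with respect to $\sum_{f\in F_n}P\circ f^{-1}$, and put
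\[
\nu_n(\omega)=\frac{\sum_{f\in F_n}p_n(f\omega)\,\delta_{f\omega}}{\sum_{f\in F_n}p_n(f\omega)},
\]
with equal weights where the denominator vanishes. By Bayes' formula, $\nu_n$ is a r.c.d. given $\A_n$, and $\nu_n(\omega)=\delta_\omega$ on $\A_n$. So \eqref{law} holds for every $P$ for which $\mu$ exists.
\end{ex}

Our main result concerns the $\sigma$-fields $\A_M$. From here on, $\Omega$ is a separable metric space and $\B$ is its Borel $\sigma$-field. (After identifying the points of each atom, every countably generated space is of this type.) We give $\PP$ the weak topology. It is separable and metrizable, and its Borel $\sigma$-field is generated by the maps $Q\mapsto Q(B)$. A Borel function into a separable metric space is $\A_M$-measurable exactly when it is $Q$-a.s. constant for each $Q\in M$.

Fix a countable base of $\Omega$ which contains $\emptyset$ and is closed under finite unions. Let $\F$ be the set of rational convex combinations of the functions $x\mapsto\min\{1,k\,d(x,U^c)\}$, with $k\in\NN$ and $U$ in the base. Then $\F$ is a countable set of continuous $[0,1]$-valued functions, and $0\in\F$. For any finite measure on $\B$, every indicator is an $L^1$-limit of members of $\F$.

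The use of convexity in the next lemma is borrowed from the theory of separation of orthogonal convex sets of measures; see \cite{MPW}.

\begin{lem}\label{approx}
Let $M\subset\PP$ be compact and nonempty, $H\in\A_M$, $R\in\PP$ and $\epsilon>0$. Some $f\in\F$ satisfies
\[
R(\abs{f-I_H})+\Var_Q(f)<\epsilon\quad\text{for all }Q\in M.
\]
\end{lem}
\begin{proof}
Denote the left side by $\phi_f(Q)$. It is continuous in $Q$ and convex in $f$. Let $U$ be the open convex set $\{\phi\in C(M):\phi<\epsilon\}$. It suffices to find a convex combination of the $\phi_f$ in $U$, because the weights can then be made rational.

Suppose there is none. By the Hahn--Banach and Riesz theorems, some nonzero signed measure $\lambda$ on $M$ satisfies $\lambda(\phi)\leq\lambda(\phi_f)$ for all $\phi\in U$ and $f\in\F$. As $U$ is stable under subtraction of nonnegative functions, $\lambda\geq0$. Normalizing $\lambda$ to a probability, we get $\lambda(\phi_f)\geq\epsilon$ for all $f\in\F$.

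On the other hand, $I_H$ is $Q$-a.s. constant for $Q\in M$, so that $\Var_Q(f)\leq Q(\abs{f-I_H})$. Thus $\lambda(\phi_f)$ is at most the distance from $f$ to $I_H$ in $L^1\bigl(R+\int Q\,\lambda(dQ)\bigr)$. This distance can be made less than $\epsilon$, a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $\Omega$ be a separable metric space. Condition \eqref{law} holds if
\begin{equation}\label{sand}
\A\subset\A_M\subset\overline{\A}\quad\text{for some $\sigma$-compact }M\subset\PP.
\end{equation}
When $P$ is tight, \eqref{sand} is also necessary for \eqref{law}. In particular, if $M$ is $\sigma$-compact, then $\A_M$ obeys \eqref{law} under every $P$ admitting a r.c.d. given $\A_M$.
\end{thm}
\begin{proof}
Assume \eqref{sand}. We may suppose $M=\bigcup_nM_n$, with $M_n$ compact, nonempty and increasing. For $B\in\B_0$, define
\begin{gather*}
\F_n=\{f\in\F:\Var_Q(f)\leq2^{-n}\text{ for all }Q\in M_n\},\\
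s_n^B(\omega)=\sup_{f\in\F_n}\Cov_{\mu(\omega)}(f,I_B),\qquad s^B(\omega)=\inf_ns_n^B(\omega).
\end{gather*}
These functions are $\A$-measurable, and they are nonnegative because $0\in\F_n$. Sufficiency is proved in the first two steps and necessity in the third.

\vspace{0.15cm}

{\bf (i)} Fix $\omega\in\Omega$, $H\in\A_M$ and $n$. By Lemma \ref{approx}, applied to $M_n$ and $R=\mu(\omega)$, both $I_H$ and $I_{H^c}$ are $L^1(\mu(\omega))$-limits of members of $\F_n$. Their covariances with $I_B$ are opposite, and each is at most $s_n^B(\omega)$. Hence
\[
\sup_{H\in\A_M}\abs{\mu(\omega)(B\cap H)-\mu(\omega)(B)\mu(\omega)(H)}\leq s^B(\omega)\quad\text{for all }\omega.
\]
So \eqref{law} holds, with $A_0=\{s^B=0\text{ for all }B\in\B_0\}$, once we show that $E(s^B)=0$ for each $B\in\B_0$.

\vspace{0.15cm}

{\bf (ii)} Fix $B$ and an enumeration of $\F$. Let $f_{n,\omega}$ be the first $f\in\F_n$ such that $\Cov_{\mu(\omega)}(f,I_B)>s_n^B(\omega)-1/n$, and put $g_n(\omega)=f_{n,\omega}(\omega)$. The sets $\{\omega:f_{n,\omega}=f\}$, for $f\in\F_n$, form a countable partition of $\Omega$ into members of $\A$. Conditioning on $\A$ gives
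\[
E(g_nZ_B)=\int\Cov_{\mu(\omega)}(f_{n,\omega},I_B)\,P(d\omega)\geq E(s^B)-1/n.
\]
Since $\A\subset\A_M$, each $Q\in M_n$ is carried by a single cell of the partition. Hence $\Var_Q(g_n)\leq2^{-n}$ for all $Q\in M_n$.

By weak compactness in $L^2(P)$ and Mazur's theorem, there are convex combinations $h_n$ of $g_n,g_{n+1},\ldots$ which converge $P$-a.s. By convexity,
\[
E(h_nZ_B)\geq E(s^B)-1/n\quad\text{and}\quad\Var_Q(h_n)\leq2^{-n}\text{ for all }Q\in M_n.
\]
Define $h=\limsup_nh_n$ at every point of $\Omega$. For $Q\in M$, the series $\sum_n\Var_Q(h_n)$ converges. So $h_n-Q(h_n)\rightarrow0$ $Q$-a.s., and $h$ is $Q$-a.s. equal to the constant $\limsup_nQ(h_n)$. Thus $h$ is $\A_M$-measurable, and therefore $\overline{\A}$-measurable. It follows that
\[
0=E(hZ_B)=\lim_nE(h_nZ_B)\geq E(s^B).
\]

\vspace{0.15cm}

{\bf (iii)} Now let $P$ be tight and assume \eqref{law}. By Lusin's theorem, there are compact sets $C_n\subset A_0$ such that $P(\bigcup_nC_n)=1$ and $\mu$ is continuous on each $C_n$. The set $M=\bigcup_n\mu(C_n)$ is $\sigma$-compact, and $\A\subset\A_M$ by \eqref{law}. If $B\in\A_M$, then $\mu(\cdot)(B)\in\{0,1\}$ a.s., so $B\in\overline{\A}$.
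\end{proof}

By a {\it Feller kernel} we mean a continuous map $K:\Omega\rightarrow\PP$.

\begin{ex}\label{feller} {\bf (Feller kernels and families of lines)}
Let $\Omega$ and $T$ be $\sigma$-compact metric spaces, and let $(t,x)\mapsto K_t(x)\in\PP$ be continuous. The measures $(\delta_x+K_t(x))/2$ form a $\sigma$-compact set. Hence $\bigcap_t\A_{K_t}$ obeys \eqref{law} under every $P$. No stationarity or nonsingularity of $P$ is required. This applies to a single Feller kernel, to a countable family of them, and to a jointly continuous Markov semigroup.

Such $\sigma$-fields need not come from an equivalence relation. Let $\Omega$ be the closed unit disc and $K(x)$ the harmonic measure seen from $x$. Then $\A_K$ consists of the Borel subsets of the circle of length zero, and their complements. The open disc is an atom of $\A_K$ which does not belong to $\A_K$. In contrast, $\A_E$ always contains those of its atoms which are Borel.

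Similarly, take a $\sigma$-compact family of lines in $\mathbb{R}^d$. The Borel sets which are null or conull in each of these lines obey \eqref{law} under every $P$. To see this, put on each line the standard Gaussian law centered at its point nearest to the origin.
\end{ex}

It remains to see what happens without $\sigma$-compactness. Recall that a $\Sig$ set is a projection of a coanalytic set. Lebesgue measurability of all $\Sig$ sets follows from Martin's axiom together with the negation of the continuum hypothesis, and it fails if $V=L$; see \cite[Chapters 25--26]{J}.

Put $S=\NN^{\NN}$. We use the standard coding of the Borel subsets of a Polish space; see \cite[Fact 2.1]{TV}. There is a coanalytic set $BC\subset S$ of codes, and the coded sets $[c]$, $c\in BC$, are all the Borel sets. The relations ``$c\in BC$ and $x\in[c]$'' and ``$c\in BC$ and $x\notin[c]$'' are coanalytic. A subset $D$ of a product of Polish spaces is Borel if and only if its sections can be written as $D_t=[\gamma(t)]$ with $\gamma$ a Borel map into $BC$.

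Moreover, if $D$ is analytic, so is $\{(Q,t):Q(D_t)>a\}$ for every real $a$ \cite[29.26]{K}. Consequently ``$c\in BC$ and $Q([c])\leq a$'' is coanalytic in $(Q,c)$, and so are the versions with $\geq$, $=$, $<$ and $>$.

We need a variant of Blackwell's example \cite{B} of two families of measures that no Borel set separates. Let $W$ be the Polish space of infinite subsets of $\NN$. For $h=\{h_1<h_2<\cdots\}\in W$ and $k\geq1$, call $\{h_j:2^k\leq j<2^{k+1}\}$ the $k$-th {\it block}, and divide it into $2^{k-1}$ pairs of consecutive elements. Choose one pair from each block, uniformly and independently. Let $Q_{h,0}$ be the law on $W$ of the union of the chosen pairs, and $Q_{h,1}$ the law of this union with $h_1$ added. Both depend on $h$ in a Borel way. Say that a Borel set $D\subset W$ {\it splits} $G\subset W$ if
\[
Q_{h,0}(D)=0\quad\text{and}\quad Q_{h,1}(D)=1\quad\text{for all }h\in G.
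\]
For $g\in S$ and $x\in W$, let $N_j(x)$ be the number of elements of $x$ not exceeding $g(j)$, and put
\[
D_g=\{x\in W:N_j(x)\text{ is odd and at least }2j\text{ for infinitely many }j\}.
\]

\begin{lem}\label{split}
No Borel set splits $W$. For each $g\in S$, the set $D_g$ splits
\[
\{h\in W:h_{2^{j+1}}\leq g(j)\text{ for infinitely many }j\}.
\]
\end{lem}
\begin{proof}
Let $D\subset W$ be Borel. By the Galvin--Prikry theorem \cite[19.11]{K}, there is $h\in W$ whose infinite subsets are all in $D$ or all in $D^c$. Then $Q_{h,0}(D)=Q_{h,1}(D)$.

Next fix $h$, $i$ and $j$, and let $k$ be the number of blocks whose first element is at most $g(j)$. If $k=0$, then $N_j\leq1$ $Q_{h,i}$-a.s. If $k\geq1$, then under $Q_{h,i}$
\[
N_j=i+2(k-1)+e,\qquad e\in\{0,1,2\}.
\]
Here $e=1$ has probability at most $2^{1-k}$, since at most one pair straddles $g(j)$. The event $N_j\geq2j$ is possible only if $k\geq j$, and therefore
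\[
Q_{h,i}(N_j\geq2j\text{ and }N_j\not\equiv i\bmod2)\leq2^{1-j}.
\]
By the Borel--Cantelli lemma, a.s. all but finitely many $j$ with $N_j\geq2j$ satisfy $N_j\equiv i\bmod2$. Finally, if $h_{2^{j+1}}\leq g(j)$, then $k\geq j+1$ and $N_j\geq2j$ a.s. When this happens for infinitely many $j$, we get $Q_{h,i}(D_g)=i$.
\end{proof}

The next lemma rests on a theorem of Todor\v{c}evi\'c and Vidny\'anszky \cite[Theorem 1.6]{TV}, which we quote for the class of Borel sets. Suppose $\Phi$ assigns a coanalytic set $\Phi(G)\subset S$ to each Borel set $G\subset W$, and that:
\begin{itemize}
\item[($\alpha$)] for every Polish space $T$ and Borel set $G\subset T\times W$, the set $\{(t,c):c\in\Phi(G_t)\}$ is coanalytic;
\item[($\beta$)] for every analytic $A\subset S$, there are a Borel set $G\subset S\times W$ and an analytic set $\Delta\subset S\times S$ such that, for all $s$, one has $\Delta_s\subset\Phi(G_s)$ and $s\in A\Leftrightarrow\Delta_s\neq\emptyset\Leftrightarrow\Phi(G_s)\neq\emptyset$.
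\end{itemize}
Then there is a Borel set $G\subset S\times S\times W$ such that every $\Sig$ subset of a Polish space is the preimage, under a Borel map, of
\[
\{r\in S:\text{some Borel }\gamma:S\rightarrow S\text{ satisfies }\gamma(s)\in\Phi(G_{r,s})\text{ for all }s\}.
\]
The idea of checking ($\beta$) by means of non-dominating sets also comes from \cite{TV}, where it is used for graph colorings.

\begin{lem}\label{hard}
For every $\Sig$ set $L\subset[0,1]$, there is a Borel set $G\subset[0,1]\times S\times W$ with the following property: $r\in L$ if and only if there is a Borel set $D\subset S\times W$ such that $D_s$ splits $G_{r,s}$ for all $s\in S$.
\end{lem}
\begin{proof}
Let $\Phi(G)=\{c\in BC:[c]\text{ splits }G\}$. By the quoted theorem and the properties of the coding, it is enough to check ($\alpha$) and ($\beta$). Condition ($\alpha$) holds because $c\in\Phi(G_t)$ means that $c\in BC$ and, for all $h$ and $i$, either $(t,h)\notin G$ or $Q_{h,i}([c])=i$.

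For ($\beta$), write $A=\{s:C_s\neq\emptyset\}$ with $C\subset S\times S$ closed. Let $G$ be the complement of the union, over $m\in\NN$, of the sets
\[
\bigl\{(s,h):\text{some }g\in C_s\text{ satisfies }g(j)\leq\max(m,h_{2^{j+1}})\text{ for all }j\bigr\}.
\]
Each of these sets is closed, by a diagonal subsequence argument, so $G$ is Borel. Choose a Borel map $\gamma:S\rightarrow BC$ with $[\gamma(g)]=D_g$, and let $\Delta=\{(s,\gamma(g)):(s,g)\in C\}$. This set is analytic.

If $s\notin A$, then $\Delta_s=\emptyset$ and $G_s=W$, so $\Phi(G_s)=\emptyset$ by Lemma \ref{split}. If $g\in C_s$, then every $h\in G_s$ satisfies $g(j)>h_{2^{j+1}}$ for infinitely many $j$. By Lemma \ref{split} again, $\gamma(g)\in\Phi(G_s)$.
\end{proof}

\begin{thm}\label{sharp}
The following statements are equivalent.
\begin{itemize}
\item[(a)] Every $\Sig$ subset of $[0,1]$ is Lebesgue measurable.
\item[(b)] For every Polish space $\Omega$, every analytic $M\subset\PP$ and every $P$, condition \eqref{law} holds for $\A=\A_M$.
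\item[(c)] For every Polish space $\Omega$, every Feller kernel $K$ and every $P$, condition \eqref{law} holds for $\A=\A_K$.
\end{itemize}
In particular, if ZFC is consistent, it neither proves nor refutes {\rm(b)} or {\rm(c)}.
\end{thm}
\begin{proof}
(a) $\Rightarrow$ (b). Let $\pi=P\circ\mu^{-1}$. By (a) and the isomorphism theorem for measures, the $\Sig$ subsets of $\PP$ are $\pi$-measurable. The set
\[
\Gamma=\{(R,c)\in\PP\times BC:[c]\in\A_M\text{ and }0<R([c])<1\}
\]
is coanalytic. Its projection $L$ consists of those $R$ which are not 0-1 on $\A$, and we must show that $\pi(L)=0$. By Kond\^o's uniformization theorem \cite[36.14]{K}, $\Gamma$ contains the graph of a map $\gamma:L\rightarrow BC$, and this graph can be taken coanalytic. Preimages of open sets under $\gamma$ are $\Sig$, so $\gamma$ is $\pi$-measurable.

Suppose $\pi(L)>0$. Then $\gamma$ is Borel on some Borel set $T\subset L$ with $\pi(T)>0$, and
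\[
H=\{x:\mu(x)\in T\text{ and }x\in[\gamma(\mu(x))]\}
\]
is Borel. If $\mu$ is $Q$-a.s. equal to a constant $R$, then $Q(H)=Q([\gamma(R)])$ when $R\in T$, and $Q(H)=0$ otherwise. This applies to each $Q\in M$, because $\mu$ is $\A_M$-measurable. Hence $H\in\A$. For almost all $\omega$, it also applies to $Q=R=\mu(\omega)$. Hence $0<\mu(\omega)(H)<1$ a.s. on $\{\mu\in T\}$. This contradicts $\mu(\cdot)(H)=I_H$ a.s.

\vspace{0.15cm}

(b) $\Rightarrow$ (c). The set $\{(\delta_x+K(x))/2:x\in\Omega\}$ is analytic.

\vspace{0.15cm}

(c) $\Rightarrow$ (a). Fix a $\Sig$ set $L\subset[0,1]$ and take $G$ from Lemma \ref{hard}. There are three steps.

\vspace{0.15cm}

{\bf (i)} Let $\Omega=[0,1]\times Y$, where $Y$ is the disjoint union of $\{0,1\}$, $S\times W$ and $\{0,1\}\times S\times W$. Define a Borel kernel by
\[
K(r,i,s,h)=\tfrac12\,\delta_{(r,i)}+\tfrac12\,\delta_r\times\delta_s\times Q_{h,i}\quad\text{if }(r,s,h)\in G,
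\]
and $K(x)=\delta_x$ at all other points. A Borel set $A$ belongs to $\A_K$ if and only if
\[
I_A(r,i,s,h)=I_A(r,i)=Q_{h,i}\{x:(r,s,x)\in A\}\quad\text{for all }(r,s,h)\in G\text{ and }i=0,1.
\]
In particular, the coordinate $r$ is $\A_K$-measurable. We claim that
\begin{equation}\label{sep}
r\in L\quad\Leftrightarrow\quad\text{some }A\in\A_K\text{ contains }(r,1)\text{ but not }(r,0).
\end{equation}
Given such an $A$, the set $D=\{(s,x):(r,s,x)\in A\}$ is as in Lemma \ref{hard}, so $r\in L$. Conversely, given $D$ as in that lemma, take
\[
A=\{r\}\times\bigl(\{1\}\cup D\cup(\{1\}\times S\times W)\bigr).
\]

\vspace{0.15cm}

{\bf (ii)} We make $K$ Feller without changing the Borel sets. Let $\tau_1$ be the topology of $\Omega$. By \cite[13.11]{K}, there are Polish topologies $\tau_1\subset\tau_2\subset\cdots$, all with the same Borel sets, such that $K$ is continuous from $\tau_{n+1}$ to the weak topology associated with $\tau_n$. Their union generates a Polish topology $\tau$, again with the same Borel sets \cite[13.3]{K}. A $\tau$-open set $U$ is the increasing union of its $\tau_n$-interiors $U_n$. Each $K(\cdot)(U_n)$ is $\tau$-lower semicontinuous, hence so is $K(\cdot)(U)$. By the portmanteau theorem, $K$ is a Feller kernel on $(\Omega,\tau)$.

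\vspace{0.15cm}

{\bf (iii)} Let $P$ be uniform on $[0,1]\times\{0,1\}\subset\Omega$ and let $\A=\A_K$. By (c), condition \eqref{law} holds. Put $p(\omega)=\mu(\omega)([0,1]\times\{1\})$. If $r\notin L$, then $p(r,0)=p(r,1)$, by \eqref{sep} and the $\A$-measurability of $p$.

For Lebesgue almost all $r$, both $\mu(r,0)$ and $\mu(r,1)$ are 0-1 on $\A$ and are carried by $\{(r,0),(r,1)\}$. Also $p(r,1)>0$ and $p(r,0)<1$ for almost all $r$, since a conditional probability is a.s. positive on its own event. If such an $r$ is in $L$, and $A$ is as in \eqref{sep}, then $p(r,i)=\mu(r,i)(A)\in\{0,1\}$. So $p(r,1)=1$ and $p(r,0)=0$. Thus $L$ differs from the Borel set $\{r:p(r,0)\neq p(r,1)\}$ by a Lebesgue null set.
\end{proof}

Kechris's theorem and Theorem \ref{main} provide two classes of $\sigma$-fields which obey the law under every $P$. The last example shows that ZFC cannot prove the law for a class which contains both and is closed under finite intersections.

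\begin{ex} {\bf (Intersecting the two classes)}
Suppose (a) fails, and take $\Omega$, $K$ and $P$ violating (c). Then $\Omega$ is uncountable. Let $\Omega^+$ be the disjoint union of $\Omega$ and $[0,1]^2$, and let $\lambda$ be Lebesgue measure on $[0,1]$. Choose a Borel map $\psi:\Omega^+\rightarrow\Omega$, equal to the identity on $\Omega$, such that the laws of the maps $\psi(t,\cdot)$ under $\lambda$, for $t\in[0,1]$, are exactly the measures $(\delta_x+K(x))/2$. Let $E$ be the Borel equivalence relation $\psi(x)=\psi(y)$, and let $M$ be the compact set $\{\delta_t\times\lambda:t\in[0,1]\}$. Then
\[
\A_E\cap\A_M=\psi^{-1}(\A_K),
\]
and this $\sigma$-field violates \eqref{law} under $P$, regarded as a probability on $\Omega^+$.
\end{ex}

\end{document}
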